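\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Spherical Images]{Crooked Walls and Spherical Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of the sphere $\S^n$ directs a hypersurface if it contains
all of its oriented unit normals. Gromov's problem asks which sets
direct closed hypersurfaces. Any such set covers the sphere together
with its antipodal image. We show that the converse fails: \emph{For
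each $n\ge2$, some connected open set $A$ with $A\cup-A=\S^n$ directs
no closed immersed hypersurface.} We also answer a question recorded
by Ghomi: \emph{Gromov's sufficient condition is not necessary in any
dimension $n\ge 2$.}
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the directions that the normal of a closed
hypersurface can avoid. By a \emph{closed hypersurface} we mean a
$C^1$ immersion $f\colon M\to\R^{n+1}$ of a compact oriented
$n$-manifold without boundary. Its Gauss map $N\colon M\to\S^n$ traces
out the \emph{spherical image} $N(M)$, and a set $A\subset\S^n$
\emph{directs} $f$ if $N(M)\subset A$. The problem of deciding which
sets direct closed hypersurfaces goes back to M.~Gromov
\cite{gromov:pdr}. Since each height function on $M$ has a maximum,
such a set must satisfy
\begin{equation}\label{eq:N}
A\cup-A=\S^n. \tag{N}
\end{equation}
In the other direction, Gromov \cite[p.~186]{gromov:pdr} showed by
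convex integration that an open set $A$ does direct closed
hypersurfaces provided that
\begin{equation}\label{eq:G}
\begin{gathered}
\text{for some $p\in A$, each great circle through $p$}\\
\text{has a closed semicircle lying in $A$.}
\end{gathered}\tag{G}
\end{equation}
For $n\ge2$ this applies to the complement of any finite set without
antipodal pairs, and M.~Ghomi \cite{ghomi:directed} found explicit
immersions in that case.\footnote{Gromov had asked for a simple torus
in $\R^3$ whose normals avoid the vertices of a regular tetrahedron.}
Ghomi also observed that \eqref{eq:N} was the only necessary condition
known, and that the necessity of \eqref{eq:G} was open. We determine
the status of both conditions. Our main result is an obstruction
beyond \eqref{eq:N}:

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a compact set $X\subset\S^n$, of
arbitrarily small measure, such that:
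\begin{enumerate}
\item $X$ contains no pair of antipodal points.
\item $\S^n\setminus X$ is connected.
\item $X$ meets the spherical image of every closed hypersurface in
$\R^{n+1}$.
\end{enumerate}
\end{thm}

The second property is essential to the statement, since without it
one could simply cut the sphere into components that each violate
\eqref{eq:N}. The third allows arbitrary topology, curvature and
self-intersections. Our other result goes the opposite way:

\begin{thm}\label{thm:spin}
For every $n\ge2$ there is a connected open set $A\subset\S^n$ which
directs a smooth immersion of the torus $\T^n$, although every point
of $\S^n$ lies on a great circle with no closed semicircle in $A$.
\end{thm}

For a connected open subset of $\S^1$, conditions \eqref{eq:N} and
\eqref{eq:G} both say that its length exceeds $\pi$. So curves are
exceptional:

\begin{cor}
Among connected open subsets of $\S^n$, condition \eqref{eq:N}
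characterizes those which direct closed hypersurfaces if and only if
$n=1$. The same holds for \eqref{eq:G}.\qed
\end{cor}

We do not obtain a criterion that is both necessary and sufficient.
The theorems show that any such criterion lies strictly between the
two known ones.

Our method resembles the stretching argument of Ghomi and B.~Solomon
\cite[\S5]{gs:skew}. To study a surface without skew loops, they
dilate a thin slab by $(x,y,z)\mapsto(x,y,cz)$ and let $c\to\infty$.
Affine invariance carries their hypothesis to a limit cylinder, where
it forces a symmetry. Constraints on the Gauss map also transform
simply under these dilatations, which act on the sphere by magnifying
a neighborhood of one normal. To prove Theorem~\ref{thm:main} we
stretch a nearly tangent slab instead of a transverse one. The limit
is then a graph, and we design $X$ so that this graph must be a
hyperplane.

The proof takes four steps. Section~\ref{sec:stretch} shows that any
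sequence of closed hypersurfaces can be stretched to converge to the
graph of a continuous function which is \emph{not} affine
(Proposition~\ref{prop:stretch}). In Section~\ref{sec:walls} a degree
argument gives the ``wall lemma'' (Proposition~\ref{prop:wall}): the
one-sided slopes of that function cannot straddle a wall of omitted
normals. Section~\ref{sec:crooked} produces walls so crooked that only
affine functions have their slopes confined to them, and
Section~\ref{sec:maze} builds $X$ from such walls.
Theorem~\ref{thm:spin} is proved independently in
Section~\ref{sec:spin}. Two appendices contain open problems and the
origins of our other tools.

\section{Preliminaries: Collars and Their Stretched Limits}
\label{sec:stretch}

We write $C$ for positive constants that depend only on $n$. A
\emph{frame} is a vector $\nu\in\S^n$ together with a linear isometry
$J\colon\R^n\to\nu^\perp$. Given a frame and $\rho>0$, set
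\begin{equation}\label{eq:chart}
\sigma(\xi):=\frac{\nu+\rho J\xi}{|\nu+\rho J\xi|},\qquad \xi\in\R^n.
\end{equation}
This chart magnifies the sphere near $\nu$ by the factor $1/\rho$.

A \emph{domain} is a relatively closed region with smooth boundary. A
domain in an open subset of $\R^n\times\R$ has \emph{slope} $\xi$ at a
boundary point if its outward normal there is a positive multiple of
$(-\xi,1)$. Points where the normal is horizontal or tilts downward
have no slope.

Let $D\subset\R^n$ be the closed ball of radius $3/2$ about the
origin, and let $u\colon D\to\R$ be continuous. Suppose that
$\Omega_k$ is a domain in a neighborhood of $D\times[-H_k,H_k]$, where
$H_k\to\infty$. We write $\Omega_k\to u$ if, for each $\tau>0$ and all
large $k$,
$$
\{y\le u(x)-\tau\}\ \subset\ \Omega_k\ \subset\ \{y\le u(x)+\tau\}
\qquad\text{within } D\times[-H_k,H_k].
$$
The boundaries $\partial\Omega_k$ need not be graphs. The goal of this
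section is:

\begin{prop}[Stretching Lemma]\label{prop:stretch}
There is a compact set $\mathcal U\subset C^0(D)$, depending only on
$n$ and containing no affine function, with the following property.
Let $M_k$ be smooth closed hypersurfaces, and let $\rho_k>0$ tend to
zero. After passing to a subsequence, there are frames $(\nu_k,J_k)$
and domains $\Omega_k\to u\in\mathcal U$ such that the chart
$\sigma_k$ given by $\nu_k$, $J_k$ and $\rho_k$ sends every slope of
$\Omega_k$ into the spherical image of $M_k$.
\end{prop}

We shall stretch at a scale where the hypersurface first ceases to be
nearly flat. To keep unrelated sheets out of view, we measure flatness
in an abstract neighborhood. A \emph{collar of width $r$} for a smooth
closed hypersurface $f\colon M\to\R^{n+1}$ consists of an
$(n+1)$-manifold $U$, a local diffeomorphism
$\pi\colon U\to\R^{n+1}$, and a domain $\Omega\subset U$ such that:
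\begin{enumerate}
\item[(i)] $\partial\Omega=M$, $\pi|_M=f$, and $N$ points out of
$\Omega$.
\item[(ii)] Each $p\in M$ has a neighborhood $B(p,r)$ which $\pi$ maps
diffeomorphically onto the open ball of radius $r$ about $f(p)$.
\end{enumerate}
We give $U$ the induced flat metric, and identify the balls $B(p,s)$,
$s\le r$, with their images. Call $B(p,s)$ \emph{$\rho$-flat}, with
\emph{normal} $\nu\in\S^n$, if within this ball
$$
\{z:\ip{z-p}{\nu}\le-\rho s\}\ \subset\ \Omega\ \subset\
\{z:\ip{z-p}{\nu}\le\rho s\}.
$$
The collar is \emph{$\rho$-flat} if this holds for all $p\in M$ and
all $s\le r$.

\begin{note}\label{note:normals}
If one $\rho$-flat ball contains another, and their radii have ratio
at most $8$, then their normals differ by at most $C\rho$. One sees
this by comparing the two pairs of half-spaces in the smaller ball.
\end{note}

\begin{lem}\label{lem:widen}
Let $\rho$ be sufficiently small, depending only on $n$. If $M$ has a
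$\rho$-flat collar of width $r$, then it has a $C\rho$-flat collar of
width $4r$.
\end{lem}

\begin{proof}
Rescale so that $r=1$. Convolve the indicator function of $\Omega$
with a fixed radial mollifier which is positive exactly on the open
ball of radius $1/4$. This defines a smooth function $\phi$ on the
union of the balls $B(p,1/2)$. Set $\Sigma:=\{\phi=1/2\}$.

Let $\nu$ be a normal of $B(p,1)$. On $B(p,1/2)$, the function $\phi$
is within $C\rho$ in the $C^2$ norm of $\phi_0(\ip{z-p}{\nu})$, the
mollified indicator of a half-space. Here $\phi_0$ is nonincreasing,
$\phi_0(0)=1/2$, $\phi_0'(0)<0$ and $\phi_0''(0)=0$. By the implicit
function theorem, the part of $\Sigma\cap B(p,1/2)$ over the disc of
radius $1/3$ in $p+\nu^\perp$ is a single graph, of $C^2$ norm at most
$C\rho$. Each line parallel to $\nu$ through that disc meets $M$
within $\rho$ of the disc, and the same reasoning in $B(p,1)$ puts a
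point of $M$ within $C\rho$ of every point of $\Sigma\cap B(p,1/2)$.
Thus $\Sigma$ is a compact hypersurface of $U$ without boundary, its
principal curvatures are at most $C\rho$ in absolute value, and
$\Sigma$ and $M$ lie within $C\rho$ of each other.

Put $a:=1/100$. The normal exponential map embeds
$\Sigma\times(-a,a)$ in $U$, because two normal segments that met
would issue from one of the graphs just described. This tube contains
every ball $B(p,a/2)$. If its normal coordinate $t$ increases as
$\phi$ decreases, then $\Omega$ contains the part $t\le-C\rho$ of the
tube and misses the part $t\ge C\rho$.

Now let $U':=\Sigma\times(-10,10)$, and extend $\pi$ from the tube to
$U'$ by following normal lines in $\R^{n+1}$. Let $\Omega'$ agree with
$\Omega$ in the tube, contain $\{t\le-a\}$, and miss $\{t\ge a\}$. By
the curvature bound, each point of $\Sigma$ has a neighborhood which
$\pi$ maps onto a graph of $C^2$ norm at most $C\rho$ over the tangent
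disc of radius $10$. In the resulting coordinates on $U'$, the
extension of $\pi$ is within $C\rho$ of the identity in the $C^1$
norm. Hence $(U',\Omega')$ is a collar of width $4$, whose balls of
radius $s\ge a/2$ are $C\rho$-flat. Its smaller balls lie in the tube,
where nothing has changed.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:stretch}]
Fix a large $k$, and drop it from the notation for now. A tubular
neighborhood gives $M$ a $\rho$-flat collar of some small width. On
the other hand, a $\rho$-flat ball of radius $r$ forces $f(M)$ to have
diameter at least $r/2$. So there is an $r$ such that $M$ has a
$\rho$-flat collar of width $r$, but none of width $2r$. Take the
$C\rho$-flat collar $(U,\Omega)$ of width $4r$ from
Lemma~\ref{lem:widen}. It must contain a ball $B(p,s)$, with
$s\le 2r$, which is \emph{not} $\rho$-flat. Translate and rescale so
that $p=0$ and $s=1$.

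Let $\nu$ be a normal of the $C\rho$-flat ball $B(0,2)$, and complete
it to a frame $(\nu,J)$. Define $\Omega_k$ as the preimage of
$\Omega\cap B(0,2)$ under
$$
(x,y)\longmapsto -Jx+\rho\,y\,\nu .
$$
Since $\ip{\nu+\rho J\xi}{-Jx+\rho y\nu}=\rho\,(y-\ip{\xi}{x})$, a
point of slope $\xi$ on $\partial\Omega_k$ corresponds to a point of
$M$ with normal $\sigma(\xi)$. We may take $H_k=1/\rho$.

Let $\Gamma_k$ be the part of $\partial\Omega_k$ in
$D\times[-H_k,H_k]$. It contains the origin, projects onto $D$, and
lies in $\{|y|\le C\}$. Suppose that $q,q'\in M$ correspond to points
of $\Gamma_k$, and that $|q-q'|<t\le1/4$. By Note~\ref{note:normals},
applied at successive dyadic radii, the normal of $B(q,t)$ differs
from $\nu$ by at most $C\rho|\log t|$. Therefore
\begin{equation}\label{eq:modulus}
|\ip{q-q'}{\nu}|\le C\rho\,t\,|\log t|\le C\rho\sqrt t .
\end{equation}
For fixed $t$ and large $k$, the condition $|q-q'|<t$ holds whenever
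the $x$-coordinates of the two points differ by at most $t/2$. So by
\eqref{eq:modulus}, a subsequence of the $\Gamma_k$ converges in the
Hausdorff metric to the graph of a function $u$ on $D$ with
\begin{equation}\label{eq:U1}
u(0)=0,\qquad |u(x)-u(x')|\le C|x-x'|^{1/2}.
\end{equation}
The regions $\{y\le u-\tau\}$ and $\{y\ge u+\tau\}$ are connected and
eventually miss $\Gamma_k$. Hence $\Omega_k\to u$. Finally,
\begin{equation}\label{eq:U2}
\max_D|u-\ell|\ge1/2\qquad\text{for every linear function $\ell$},
\end{equation}
for otherwise the choice $\tau=1/2$ would make $B(0,1)$ $\rho$-flat
for large $k$. Let $\mathcal U$ consist of all functions satisfying
\eqref{eq:U1} and \eqref{eq:U2}. None of them is affine, and
$\mathcal U$ is compact by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Confinement of Slopes by Walls}\label{sec:walls}

The limit $u$ need not be differentiable, so we use one-sided slopes.
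Call $\xi$ an \emph{upper slope} of $u$ at an interior point $x$ of
$D$ if
$$
u(x+d)\le u(x)+\ip{\xi}{d}+o(|d|)\qquad\text{as } d\to0,
$$
and a \emph{lower slope} if the reverse inequality holds. Let
$\partial^+u$ and $\partial^-u$ denote the sets of all upper and all
lower slopes, taken over all interior points.

The slopes of a smooth graph form a connected set. The normal of
$\partial\Omega_k$, however, may leave the chart \eqref{eq:chart}
along a fold too small to see in the limit, and return on the far side
of an obstacle. We now show that such detours do not affect $u$.

\begin{prop}[Wall Lemma]\label{prop:wall}
Let $\Omega_k\to u$, let $\Psi\colon\R^n\to\R$ be uniformly
continuous, and let $c\in\R$ and $\beta>0$. Suppose that each compact
subset of $\{|\Psi-c|\le2\beta\}$ contains no slope of $\Omega_k$ once
$k$ is large. Then $\Psi-c$ does not take both a positive and a
negative value on $\partial^+u$. The same is true on $\partial^-u$.
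\end{prop}

\begin{proof}
Replace $\Omega_k$ by the closure of its complement, reflected through
the origin. This preserves slopes, turns $u(x)$ into $-u(-x)$, and
exchanges $\partial^+u$ with $\partial^-u$. So we need only treat
$\partial^+u$. Suppose that $\xi_1,\xi_2$ are upper slopes at
$x_1,x_2$, with $\Psi(\xi_1)<c<\Psi(\xi_2)$.

We choose three constants in turn. First take $\gamma>0$ so that
$|\xi-\xi'|\le\gamma$ implies $|\Psi(\xi)-\Psi(\xi')|\le\beta$. Next
take $\tau>0$ so small that the closed $6\tau/\gamma$-neighborhood of
the segment $[x_1,x_2]$ lies in the interior of $D$, and
\begin{equation}\label{eq:touch}
u(x_i+d)-u(x_i)-\ip{\xi_i}{d}<\tau
\qquad\text{for } |d|\le6\tau/\gamma,\ i=1,2.
\end{equation}
Then use the uniform continuity of $u$ to find
$R>\max(|\xi_1|,|\xi_2|)$ with
\begin{equation}\label{eq:R}
|u(x)-u(x')|<\tau+R\,|x-x'|\qquad\text{on } D.
\end{equation}
Set $Y:=\{|\Psi-c|\le\beta,\ |\xi|\le2R\}$ and
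$H:=\max|u|+4\tau(1+4R/\gamma)$. Fix $k$ so large that $H_k>H$, that
$\Omega_k$ lies between $\{y\le u-\tau\}$ and $\{y\le u+\tau\}$, and
that no slope of $\Omega_k$ is within $\gamma$ of $Y$.

We claim that there is a continuous map
$d\colon[x_1,x_2]\times Y\to\R^n$ such that $d=d(x,\xi)$ satisfies
\begin{equation}\label{eq:ascent}
|d|\le6\tau/\gamma,\qquad u(x+d)-u(x)-\ip{\xi}{d}\ge\tau .
\end{equation}
Let $(-a,b)$ be the outward unit normal at a point of
$\partial\Omega_k$, and let $\xi\in Y$. The vector
$(e,\,1+\ip{\xi}{e})$ points strictly into $\Omega_k$ precisely when
$$
\ip{a-b\,\xi}{e}>b .
$$
If $b<0$, then $e=0$ will do. If $b\ge0$, then $a-b\xi$ is nonzero and
has length at least $\gamma b$, so the vector $e$ of length $2/\gamma$
in its direction will do. The inequality is strict and affine in $e$.
A partition of unity therefore gives a smooth map $e(x,y,\xi)$, with
$|e|\le2/\gamma$, for which the field $(e,\,1+\ip{\xi}{e})$ on
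$D\times[-H,H]$ points inward along $\partial\Omega_k$ whenever
$\xi\in Y$.

Follow this field for time $3\tau$, starting from the point
$(x,u(x)-\tau)$ of $\Omega_k$, and let $d(x,\xi)$ be the horizontal
displacement. The trajectory stays in $D\times[-H,H]$ and cannot leave
$\Omega_k$. It ends at height $u(x)+2\tau+\ip{\xi}{d}$, which is thus
at most $u(x+d)+\tau$. This proves \eqref{eq:ascent}.

Now consider the bounded open set $K:=\{\Psi<c,\ |\xi|<2R\}$. For
$x\in[x_1,x_2]$, define a vector field on its closure by
$$
Z_x(\xi):=\big(\beta-|\Psi(\xi)-c|\big)_+\,d(x,\xi)
-\big(|\xi|-R\big)_+\,\xi ,
$$
where $t_+:=\max(t,0)$, and the first term is zero off $Y$. This is
continuous in $(x,\xi)$. At each point of $\partial K$, at least one
of the two coefficients is positive. By \eqref{eq:ascent}, $d\ne0$. By
\eqref{eq:ascent} and \eqref{eq:R}, $d$ is not a positive multiple of
$\xi$ when $|\xi|\ge R$. Hence $Z_x$ never vanishes on $\partial K$,
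and the Brouwer degree $\deg(Z_x,K,0)$ is independent of $x$.

At $x=x_i$, subtracting \eqref{eq:touch} from \eqref{eq:ascent} gives
$\ip{d}{\xi_i-\xi}>0$. Also $\ip{-\xi}{\xi_i-\xi}>0$ when $|\xi|\ge R$.
So $Z_{x_i}$ makes an acute angle with the field $\xi_i-\xi$ along
$\partial K$, and the two have the same degree. That degree is
$(-1)^n$ for $i=1$, since $\xi_1\in K$, and zero for $i=2$, since
$\xi_2\notin\overline K$. This is impossible.
\end{proof}

\section{Crooked Sets}\label{sec:crooked}

Slopes confined to a hyperplane still allow cylinders, so flat walls
will not serve. Call a closed set $L\subset\R^n$ \emph{crooked} if
there are no $\xi_0\in L$ and $e\ne0$ with
\begin{equation}\label{eq:tangent}
\dist(\xi_0+te,\,L)=o(|t|)\qquad\text{as } t\to0.
\end{equation}

\begin{lem}\label{lem:affine}
If $u\colon D\to\R$ is continuous, and $\partial^+u\cup\partial^-u$
lies in a crooked set $L$, then $u$ is affine.
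\end{lem}

\begin{proof}
For $\eps>0$ put
$$
v(x):=\min_{x'\in D}\Big(u(x')+\frac{|x-x'|^2}{2\eps}\Big).
$$
Then $v-|x|^2/2\eps$ is concave, and $v\to u$ uniformly on $D$ as
$\eps\to0$. Restrict $v$ to a smaller concentric ball, and take $\eps$
so small that all minimizers $x'$ are interior to $D$. Where $v$ is
differentiable, $\nabla v(x)=(x-x')/\eps$ is a lower slope of $u$ at
$x'$. Hence $\nabla v\in L$ almost everywhere.

We use the following standard facts \cite[\S\S6.1, 6.3]{evans:gariepy}.
The distributional Hessian of a concave function is a negative
semidefinite matrix of measures. Its gradient is approximately
differentiable almost everywhere, and the approximate derivative is
the density of the absolutely continuous part of that Hessian. Let $S$
be this density for $v$. At almost every $x_0$, and for every vector
$e'$, we then have points $x_t=x_0+te'+o(|t|)$ with
$$
\nabla v(x_0)+t\,S(x_0)e'+o(|t|)=\nabla v(x_t)\in L .
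$$
Since $L$ is crooked, $S(x_0)=0$. So the Hessian of $v$ equals its
singular part, which is negative semidefinite. Thus $v$ is concave,
and in the limit so is $u$. The same argument applies to $-u$.
\end{proof}

We obtain crooked sets by rippling space at a sequence of widely
separated scales. Index the coordinates of $\R^{n+1}$ by $0,\dots,n$,
and define $W\colon\R^{n+1}\to\R^{n+1}$ by
$$
W_i(z):=\kappa\sum_{l=0}^n3^{-l}\sin\big((i+1)z_l\big),
$$
where $\kappa>0$ is so small that $|W|$, $\|DW\|$ and $\|D^2W\|$ are
at most $1/100$. This map is odd, and $2\pi$-periodic in each
variable.

\begin{note}\label{note:frequency}
If $a,e,\theta\in\R^{n+1}$ and $a,e\neq0$, then
$\ip{a}{W(te+\theta)}$ is not a constant function of $t$. Indeed, let
$i$ be the largest index with $a_i\ne0$, and let $\mu:=\max|e_l|$. The
terms of frequency $(i+1)\mu$ have amplitudes $\kappa|a_i|3^{-l}$, for
those $l$ with $|e_l|=\mu$. The largest of these exceeds the sum of
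the others.
\end{note}

Put $s_m:=20^{-m^2}$ for $m\ge1$. Given a linear isometry
$J\colon\R^n\to\R^{n+1}$, with transpose $J^*$, and phases
$\theta_m\in(\R/2\pi\Z)^{n+1}$, let
\begin{equation}\label{eq:gm}
g_m(\xi):=\xi+s_m\,J^*W\big(J\xi/s_m+\theta_m\big),\qquad
h_m:=g_1\circ\dots\circ g_m .
\end{equation}
Each $g_m$ is a diffeomorphism of $\R^n$ which moves points by at most
$s_m$, and both it and its inverse are $2$-Lipschitz. Thus
$|h_m-h_{m-1}|\le2^ms_m$, and $h_m$ converges uniformly to a uniformly
continuous map $g$, which we call a \emph{ripple}. The parameters
$J,\theta_1,\theta_2,\dots$ range over a compact space, and the
convergence is uniform in them. So the ripples form a compact family
under locally uniform convergence.

\begin{lem}\label{lem:ripple}
If $g$ is a ripple, and $\Pi\subset\R^n$ is a finite union of affine
hyperplanes, then $L:=g^{-1}(\Pi)$ is crooked.
\end{lem}

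\begin{proof}
Suppose that \eqref{eq:tangent} holds. Write $\Pi$ as the union of the
zero sets of affine functions $\ell_j$ with unit gradients. The chain
rule and induction give $\|D^2h_m\|\le4^m/s_m$, while
$|\nabla(\ell_j\circ h_m)|\ge2^{-m}$. So the function
$$
F_{j,m}(\eta):=\frac{\ell_j\big(h_{m-1}(\xi_0+s_m\eta)\big)}
{s_m\,|\nabla(\ell_j\circ h_{m-1})(\xi_0)|}
$$
has a unit gradient at $0$, and its Hessian is bounded by
$8^ms_m/s_{m-1}\to0$. Pass to a subsequence of $m$ along which, for
each $j$, either $|F_{j,m}|\to\infty$ or $F_{j,m}$ tends to a
nonconstant affine function, locally uniformly in both cases. We may
also assume that $J\xi_0/s_m+\theta_m$ tends to some $\theta$ modulo
$2\pi$.

Fix $t\in\R$. By \eqref{eq:tangent} there are points
$\zeta_m=\xi_0+s_mte+o(s_m)$ in $L$. Write
$g=h_{m-1}\circ g_m\circ T_m$, where
$T_m:=\lim_{l\to\infty} g_{m+1}\circ\dots\circ g_l$ moves points by at
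most $\sum_{l>m}s_l=o(s_m)$. Then
$g_m(T_m(\zeta_m))=\xi_0+s_m\eta_m$, where
$$
\eta_m\ \longrightarrow\ \eta(t):=te+J^*W(tJe+\theta).
$$
For each $m$, some $F_{j,m}$ vanishes at $\eta_m$. Hence the whole
curve $\eta(t)$ lies in a finite union of hyperplanes. Being analytic,
it lies in one of them. So for some $a\ne0$,
$$
t\,\ip{a}{e}+\ip{Ja}{W(tJe+\theta)}
$$
is constant. As $W$ is bounded, $\ip{a}{e}=0$, and we have contradicted
Note~\ref{note:frequency}.
\end{proof}

Ripples have a counterpart on the sphere. For $0<\rho\le1$ and
$z\in\S^n$, set
$$
G_{\rho,m}(z):=\frac{z+\rho s_mW\big(z/(\rho s_m)\big)}
{\big|z+\rho s_mW\big(z/(\rho s_m)\big)\big|},\qquad
G_\rho:=\lim_{m\to\infty}G_{\rho,1}\circ\dots\circ G_{\rho,m}.
$$

\begin{lem}\label{lem:sphere}
$G_\rho$ is an odd homeomorphism of $\S^n$ which moves points by at
most $\rho$. If $\rho_k\to0$, and $\sigma_k$ are the charts
\eqref{eq:chart} given by $\rho_k$ and any frames $(\nu_k,J_k)$, then
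a subsequence of $\sigma_k^{-1}\circ G_{\rho_k}\circ\sigma_k$
converges locally uniformly to a ripple.
\end{lem}

\begin{proof}
By the bounds on $W$, each $G_{\rho,m}$ is an odd local diffeomorphism
homotopic to the identity, and so a diffeomorphism. It is
$2$-Lipschitz and moves points by at most $\rho s_m$. Hence $G_\rho$
exists, is odd, continuous and onto, moves points by at most $\rho$,
and differs from the composition of its first $m$ factors by at most
$\rho\sum_{l>m}2^ls_l$. If $G_\rho(z)=G_\rho(z')$, then cancelling
those $m$ factors gives $|z-z'|\le2\rho\sum_{l>m}s_l$ for all $m$. So
$G_\rho$ is injective.

Now pass to a subsequence along which $J_k\to J$, and
$\nu_k/(\rho_ks_m)\to\theta_m$ modulo $2\pi$ for every $m$. Since
$\sigma_k(\xi)=\nu_k+\rho_kJ_k\xi+O(\rho_k^2)$ on bounded sets, the
maps $\sigma_k^{-1}\circ G_{\rho_k,m}\circ\sigma_k$ converge locally
uniformly to the maps $g_m$ of \eqref{eq:gm}. As $\sigma_k^{-1}$ is
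$C/\rho_k$-Lipschitz near $\nu_k$, the estimate above extends this
convergence to the infinite compositions.
\end{proof}

\section{Nonexistence of Directed Hypersurfaces}\label{sec:maze}

We now fill the sphere with closely spaced walls, and cut a door in
each one. Consecutive doors will be far apart, so that near any point
at least every other wall is intact.

Let $n\ge2$, and define
$$
\|z\|:=\max\big(|z_1|,\ |z_0|+|z_2|+\dots+|z_n|\big),\qquad
\Phi(z):=z_0/\|z\| .
$$
For $w,\rho\in(0,1)$ and a closed interval $I\subset(0,1/2)$ of
positive length, set
\begin{equation}\label{eq:X}
\begin{gathered}
X_0:=\bigcup_{j\in\Z}\Big\{z\in\S^n:\ \frac{\Phi(z)}{w\rho}\in j+I,
\quad(-1)^j\frac{z_1}{\|z\|}\le\frac12\Big\},\\
X(w,\rho,I):=G_\rho^{-1}(X_0).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:maze}
$X(w,\rho,I)$ is compact, contains no antipodal pair, and has
connected complement.
\end{lem}

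\begin{proof}
By Lemma~\ref{lem:sphere} it suffices to check this for $X_0$. Only
finitely many sets in the union are nonempty, so $X_0$ is compact. It
has no antipodal pair because $\Phi$ is odd, and $\Z+I$ misses $\Z-I$.

Identify $\S^n$ radially with the polytope boundary $\{\|z\|=1\}$, on
which $\Phi=z_0$. The level set $\{\Phi=t\}$ is the boundary of an
$n$-dimensional prism when $|t|<1$, and a segment when $|t|=1$. Its
part outside $X_0$ is either all of it, or one of its two ends
$\{\pm z_1>1/2\}$. As $n\ge2$, this part is connected. It contains at
least one of the points $(t,\pm1,0,\dots,0)$, and that point stays
outside $X_0$ when $t$ varies slightly. So $\Phi$ maps the complement
of $X_0$ onto $[-1,1]$ with connected fibers and continuous local
sections. The complement is therefore connected.
\end{proof}

Let $q$ denote the number of facets of the polytope $\{\|z\|\le1\}$.

\begin{lem}\label{lem:thin}
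Fix $w$ and $I$. Suppose that for some sequence $\rho_k\to0$, the
complement of each $X(w,\rho_k,I)$ directs a closed hypersurface. Then
there are a function $u\in\mathcal U$, a ripple $g$, and a union $\Pi$
of at most $2q$ hyperplanes, such that
$g(\partial^+u\cup\partial^-u)$ lies within distance $Cw$ of $\Pi$.
\end{lem}

\begin{proof}
The complements are open, so after a $C^1$ approximation we may take
the hypersurfaces to be smooth. Proposition~\ref{prop:stretch} gives
frames $(\nu_k,J_k)$ and domains $\Omega_k\to u\in\mathcal U$ such that
\begin{equation}\label{eq:omit}
\text{no slope of $\Omega_k$ lies in }
\sigma_k^{-1}\big(X(w,\rho_k,I)\big).
\end{equation}
We pass to subsequences freely. Thus $\nu_k\to\nu$, $J_k\to J$, and by
Lemma~\ref{lem:sphere}, $\sigma_k^{-1}\circ G_{\rho_k}\circ\sigma_k$
tends to a ripple $g$. The functions
$(\Phi\circ\sigma_k-\Phi(\nu_k))/\rho_k$ vanish at $0$ and are
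uniformly Lipschitz, so they tend locally uniformly to a Lipschitz
function $\psi$. Put $\Psi:=\psi\circ g$, which is uniformly
continuous. There are integers $m_k$ and a number $a$ such that
$\Phi(\nu_k)/(w\rho_k)-2m_k\to a$. Then, uniformly on bounded sets,
\begin{equation}\label{eq:limit}
\frac{\Phi\big(G_{\rho_k}(\sigma_k(\xi))\big)}{w\rho_k}-2m_k\ \to\
a+\frac{\Psi(\xi)}{w},\qquad G_{\rho_k}(\sigma_k(\xi))\to\nu .
\end{equation}

The coordinate $z_1$ of $\nu$ satisfies $(-1)^jz_1\le0$ either for all
even $j$ or for all odd $j$. For $j$ of that parity, the last
inequality in the definition of $X_0$ holds throughout a neighborhood
of $\nu$. Write $I=[b-3\beta/w,\,b+3\beta/w]$, and put
$c_j:=w(j+b-a)$. By \eqref{eq:limit}, each compact subset of
$\{|\Psi-c_j|\le2\beta\}$ eventually lies in
$\sigma_k^{-1}(X(w,\rho_k,I))$. In view of \eqref{eq:omit},
Proposition~\ref{prop:wall} applies to all these $c_j$. They are
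spaced $2w$ apart, so each of the sets $\Psi(\partial^+u)$ and
$\Psi(\partial^-u)$ lies in an interval of length $2w$.

It remains to show that the preimage under $\psi$ of such an interval
lies within $Cw$ of at most $q$ hyperplanes. On the cone over a facet
$\{\ip{v}{z}=1\}$ of our polytope, $\Phi$ agrees with
$\Phi_v(z):=z_0/\ip{v}{z}$. Here $v$ is $(0,\pm1,0,\dots,0)$ or
$(\pm1,0,\pm1,\dots,\pm1)$, so it is not parallel to the $z_0$-axis.
Hence the gradient of $\Phi_v$ on $\S^n$ has length at least $1/C$ on
that closed cone. For each facet whose cone contains $\nu$, we may
assume that $(\Phi_v\circ\sigma_k-\Phi(\nu_k))/\rho_k$ either diverges
everywhere, or tends to an affine function with gradient of length at
least $1/C$. At every point, $\psi$ agrees with one of these affine
functions, and the assertion follows.
\end{proof}

Letting the spacing $w$ tend to zero now yields our main result.

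\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Given $\eps>0$, fix finitely many disjoint closed intervals in
$(0,1/2)$, more than $\operatorname{vol}(\S^n)/\eps$ in number. For
each $w$ and $\rho$, the corresponding sets $X(w,\rho,I)$ are
disjoint, so one of them has measure less than $\eps$. It satisfies
(1) and (2) by Lemma~\ref{lem:maze}. Suppose that it fails (3) for
every $w$ and $\rho$. Then for each $w$, one of our intervals meets
the hypothesis of Lemma~\ref{lem:thin}, and we obtain $u_w$, $g_w$ and
$\Pi_w$.

Along some sequence $w\to0$, the $u_w$ converge uniformly to a function
$u\in\mathcal U$, the $g_w$ converge to a ripple $g$, and each
hyperplane of $\Pi_w$ either converges or leaves every bounded set.
Let $\Pi$ be the union of the limit hyperplanes. Every upper slope of
$u$ is a limit of upper slopes of the $u_w$. Indeed, it is the
gradient of a $C^1$ function $\phi$ at a strict local maximum of
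$u-\phi$, and $u_w-\phi$ has local maxima tending to that point. Lower
slopes behave in the same way. Consequently
$$
\partial^+u\cup\partial^-u\subset g^{-1}(\Pi).
$$
This set is crooked by Lemma~\ref{lem:ripple}, so $u$ is affine by
Lemma~\ref{lem:affine}. But $\mathcal U$ contains no affine function.
\end{proof}

\section{Spinning Figure-Eights}\label{sec:spin}

Ghomi's examples \cite{ghomi:directed} are built from figure-eight
curves, whose normals cover little more than a semicircle. We use a
thin tube with such a cross section, and spin the cross section
rapidly as it travels.

Let $n\ge2$, and fix a real analytic immersion
$c\colon\T^{n-1}\to\R^{n+1}$ which has trivial normal bundle and lies
in no hyperplane. For instance, take the graph of a non-affine
analytic function over an analytic torus in $\R^n$. Write
$T_t\subset\R^{n+1}$ for its tangent space at $t$, and choose an
orthonormal normal frame $e_1,e_2$. Given a smooth function
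$\theta\colon\T^{n-1}\to\R$, put
$e_\theta:=\cos\theta\,e_1+\sin\theta\,e_2$, and define the compact set
$$
E_\theta:=\big\{\nu\in\S^n:\ \nu\perp T_t\ \text{ and }\
\ip{\nu}{e_\theta(t)}\ge-\tfrac13\ \text{ for some } t\big\}.
$$

\begin{lem}\label{lem:tube}
Every neighborhood of $E_\theta$ directs a smooth immersion of $\T^n$.
\end{lem}

\begin{proof}
For $(t,s)\in\T^{n-1}\times\R/2\pi\Z$, set
$$
f_\eps(t,s):=c(t)+\eps\big(3\sin s\ e_\theta(t)
+\tfrac12\sin2s\ e_{\theta+\pi/2}(t)\big).
$$
As $\eps\to0$, the $t$-derivatives of $f_\eps$ tend uniformly to those
of $c$, while $\eps^{-1}\partial_sf_\eps$ is the nonzero normal vector
$3\cos s\,e_\theta+\cos2s\,e_{\theta+\pi/2}$. So $f_\eps$ is an
immersion for small $\eps$. Suitably oriented, its Gauss map tends
uniformly to the unit vector along
$-\cos2s\,e_\theta+3\cos s\,e_{\theta+\pi/2}$. That vector lies in
$E_\theta$, since $\cos2s\le|\cos s|$.
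\end{proof}

Call $\nu\in\S^n$ \emph{regular} if the height function $\ip{\nu}{c}$
is Morse. By Sard's theorem, such directions form a dense open set.
Near one of them, the solutions $t$ of $\nu\perp T_t$ are given by
finitely many smooth maps $t_i(\nu)$. Differentiating that condition
gives
\begin{equation}\label{eq:hessian}
Q_i\big(dt_i(v),\,\cdot\,\big)=-\ip{v}{dc(\cdot)}
\qquad\text{for } v\perp\nu,
\end{equation}
where $Q_i$ is the Hessian of $\ip{\nu}{c}$ at $t_i(\nu)$. In
particular, each $t_i$ is a submersion.

\begin{lem}\label{lem:general}
There are regular directions $\nu_0,\dots,\nu_n$, whose critical
points $t_{a,i}:=t_i(\nu_a)$ are all distinct, and vectors
$w_{a,i}\in T_{t_{a,i}}$, such that the open sets
$$
V_a:=\{p\in\S^n:\ \ip{p}{w_{a,i}}\ne0\ \text{ for all } i\}
$$
cover $\S^n$.
\end{lem}

\begin{proof}
It is enough to make every selection $w_{0,i_0},\dots,w_{n,i_n}$
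linearly independent. We choose the data for $a=0,\dots,n$ in turn. At
stage $a$, the earlier selections span finitely many proper subspaces
of $\R^{n+1}$. Since $c$ is analytic and lies in no hyperplane, the
points $t$ for which $T_t$ lies in one of these subspaces form a
closed nowhere dense set. Add the earlier critical points to this set.
As the $t_i$ are submersions, some regular $\nu_a$ has all its
critical points outside it. We may then pick each $w_{a,i}$ outside
all the subspaces.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:spin}]
For each $a$, number the critical points by $i=1,2,\dots$. On disjoint
neighborhoods of the points $t_{a,i}$, choose smooth functions
$h_{a,i}$ whose differentials at those points are
$Q_i(dc^{-1}w_{a,i},\,\cdot\,)$. For a large number $\lambda$, let
$\theta$ be any smooth function equal to $\lambda^ih_{a,i}$ on fixed
smaller neighborhoods. Choose compact sets $P_a\subset V_a$ which
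still cover $\S^n$.

Let $p\in P_a$. Since $\nu_a\perp w_{a,i}$, we have $p\ne\pm\nu_a$. Let
$\nu(s)$ be the unit speed great circle which leaves $\nu(0)=\nu_a$
toward $p$. By \eqref{eq:hessian}, the derivative of
$h_{a,i}(t_i(\nu(s)))$ at $s=0$ is $-\ip{\nu'(0)}{w_{a,i}}\ne0$. Let
$\phi_i(s)$ be the angle from $e_\theta$ to $\nu(s)$ in the normal
plane at $t_i(\nu(s))$. By compactness there are constants
$s_0\in(0,1)$ and $\Lambda>1$, independent of $p$ and $\lambda$, such
that for large $\lambda$,
$$
\lambda^i/\Lambda\le|\phi_i'(s)|\le\Lambda\,\lambda^i
\qquad\text{on } [0,s_0].
$$

Every subinterval of length $4\pi\Lambda\lambda^{-i}$ thus contains
one of length $\lambda^{-i}/\Lambda$ on which $\cos\phi_i<-1/3$. For
large $\lambda$ we can nest these intervals for $i=1,2,\dots$, starting
inside any third of $[0,s_0]$. This gives a point $s$ where all the
inequalities hold, so that $\nu(s)\notin E_\theta$. Using
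$\cos\phi_i>1/3$ instead, we get a point where
$-\nu(s)\notin E_\theta$. Hence, for a single large $\lambda$ and every
$p\in\S^n$, there are $s_1<s_2<s_3$ in $[0,s_0]$ with
$$
\nu(s_1),\ -\nu(s_2),\ \nu(s_3)\ \notin\ E_\theta .
$$
These three points cut the great circle into arcs shorter than $\pi$,
so each of its closed semicircles contains one of them.

A small rotation carries this configuration to one that serves any
point near $p$, and keeps it a definite distance from $E_\theta$. By
compactness of $\S^n$, some open neighborhood of $E_\theta$ therefore
misses such a triple for every $p$. Lemma~\ref{lem:tube} gives a torus
directed by that neighborhood. Let $A$ be the component which contains
its spherical image.
\end{proof}

\appendix

\section{Open Problems}

Our two theorems leave the general form of Gromov's problem standing:

\begin{question}
Which condition between \eqref{eq:N} and \eqref{eq:G} describes the
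connected open sets that direct closed hypersurfaces?
\end{question}

The sets of Theorem~\ref{thm:spin} still contain many semicircles,
although not on all the great circles through any one point. We know
no construction that does without them.

\begin{question}
Must the spherical image of a closed hypersurface contain a great
semicircle? Must it at least contain a great arc whose length depends
only on $n$?
\end{question}

Lastly, the proof of Theorem~\ref{thm:main} passes to a limit twice,
and so does not say how small $w$ and $\rho$ must be in \eqref{eq:X}.
It would be interesting to have an example in $\S^2$ with few walls.

\section{Historical Notes}

\small

A closed hypersurface whose Gauss map omits a point is parallelizable;
see Milnor \cite{milnor:immersion}. That spherical images without
interior impose rigidity is the theme of Hartman and Nirenberg
\cite{hartman:nirenberg}. Korobkov \cite{korobkov:range} proved such
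rigidity for $C^1$ functions of two variables, and Korobkov and Panov
\cite{korobkov:panov} showed that a plane curve needs some regularity
to be the range of a gradient. Lemma~\ref{lem:affine} is a relative of
the latter result. These theorems do not apply directly to our
problem, because a spherical image satisfies \eqref{eq:N} and so fills
at least half the sphere.

Flatness at all small scales is Reifenberg's condition
\cite{reifenberg:plateau}. Preserving it by a vertical rescaling and a
compactness argument is De Giorgi's method of improvement of flatness,
and our version, with its one-sided tests, follows the pattern of
Savin \cite{savin:perturbation}. The regularization in
Lemma~\ref{lem:affine} and the stability of one-sided slopes are
standard in the theory of viscosity solutions \cite{cil:guide}. The
wall lemma is an intermediate value theorem in the spirit of Mal\'y's
Darboux property for gradients \cite{maly:darboux}, and the flow in
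its proof is an elementary case of the non-characteristic deformations
of Kashiwara and Schapira \cite{ks:sheaves}.

\normalsize

\end{document}
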